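\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Orbits in affine embeddings and the generic trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AF}{\textup{(AF)}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\kc}{\mathfrak{k}}
\DeclareMathOperator{\trdeg}{tr.\,deg}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a reductive subgroup of a connected reductive group $G$.
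Arzhantsev and Timashev determined when all affine embeddings of $G/H$
have finitely many orbits. Their proof rests on Knop's theory of
central valuations and the little Weyl group. We give a self-contained
proof in which this theory is replaced by one coefficient of a minimal
polynomial. The same argument computes the largest modality of an
affine embedding of $G/H$.
\end{abstract}


\section{Introduction.}

We work over an algebraically closed field $\kk$ of characteristic
zero. Throughout, $G$ is a connected reductive group and $H\subseteq G$
is a reductive subgroup, possibly disconnected. An \emph{affine
embedding} $G/H\hookrightarrow X$ is an irreducible affine $G$-variety
$X$, not necessarily normal, together with a point $x$ such that $G_x=H$
and $\overline{Gx}=X$.

Fix a Borel subgroup $B\subseteq G$. The \emph{complexity} of an
irreducible $G$-variety $Y$ is $c(Y)=\trdeg\kk(Y)^B$, and a subgroup
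$L\subseteq G$ is \emph{spherical} if $c(G/L)=0$. We study the following
property of $G/H$:

\begin{center}
{\AF}\quad
\itshape $G$ has finitely many orbits in each affine embedding of $G/H$.
\end{center}

It has two classical sources.

\begin{example}
If $H$ is spherical, then {\AF} holds by a theorem of
F.~J.~Servedio~\cite{ser}. When non-affine embeddings are allowed as
well, finiteness of the number of orbits characterizes spherical
subgroups \cite{lv}, \cite{akh}.
\end{example}

\begin{example}\label{ex.luna}
If the group $W(H)=N_G(H)/H$ is finite, then by a theorem of
D.~Luna~\cite{lu} the space $G/H$ is \emph{affinely closed}: it has no
affine embedding other than itself.
\end{example}

\begin{definition}
A \emph{toric extension} of $H$ is the preimage $H_1\subseteq N_G(H)$
of a one-dimensional torus in $W(H)$.
\end{definition}

The purpose of this paper is to give a simple proof of

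\begin{theorem}[Arzhantsev--Timashev~\cite{at}]\label{main}
The space $G/H$ has property {\AF} if and only if $W(H)$ is finite or
every toric extension of $H$ is spherical in~$G$.
\end{theorem}

The hard part is sufficiency. Starting from a family of orbits in the
boundary of $X$, one has to find a torus in $W(H)$ which does not lower
the complexity. This is the content of the next statement.

\begin{theorem}\label{key}
Let $G/H\hookrightarrow X$ be an affine embedding and let $Y\ne X$ be a
closed irreducible $G$-stable subvariety with $c(Y)=c(X)$. Then $H$ has
a toric extension $H_1$ with $c(G/H_1)=c(G/H)$.
\end{theorem}

In~\cite{at} this is deduced from a result of F.~Knop
\cite[7.9]{flats}, which provides a $G$-invariant grading on the
coordinate ring of the normalization of~$X$. That result comes out of a
substantial theory: the study of generic flats and their closures, and
the description of the cone of central valuations as a chamber of the
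little Weyl group \cite{val}, \cite{flats}. We know of no earlier proof
of Theorem~\ref{main} that avoids this theory.

We obtain the torus from a formula. Take a non-zero equivariant map
$\varphi$ from $X$ to a $G$-module such that $\varphi(Y)=0$, and put
$u=\varphi(x)$. For generic $\eta\in\h^{\perp}$ let
$$
\ell(\eta)=\text{the trace of $\eta$ on the span of }
u,\ \eta u,\ \eta^2u,\ \dots
$$
By Gauss's lemma, $\ell$ is an $H$-invariant \emph{linear} form
vanishing on nilpotent elements. Such a form is a $G$-invariant vector
field on $G/H$ which kills $\kk(G/H)^B$. It remains to see that
$\ell\ne0$, and this follows by looking at the order of vanishing of
$u\wedge\eta u\wedge\eta^2u\wedge\cdots$ along~$Y$.

This use of $\ell$ is what we believe to be new. The generic trace
itself is borrowed from the theory of finite-dimensional algebras
\cite[Ch.\,VI]{jac}. The logarithmic gradients of $B$-eigenfunctions
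and their density (Lemma~\ref{dense}) are Knop's, from the opening
sections of~\cite{flats}; we prove directly the little that we need.
The other ingredients are also known. Section~\ref{families} is a
shortened form of the cone construction of~\cite{at}, combined with
D.~N.~Akhiezer's construction \cite{akh}, \cite{akh2}. In
Section~\ref{closed} we prove the required half of Luna's theorem by the
convexity argument of G.~Kempf and L.~Ness~\cite{kn}. Thus none of the
theorems mentioned so far is assumed. Theorems~\ref{key} and~\ref{main}
are proved in Sections~\ref{proof.key} and~\ref{proof.main}.

The proof also counts the parameters in families of orbits.

\begin{definition}
For an irreducible $G$-variety $Y$ put $d_G(Y)=\trdeg\kk(Y)^G$. The
\emph{modality} of a $G$-variety is the maximum of $d_G(Y)$ over its
closed irreducible $G$-stable subvarieties~$Y$. The largest modality of
an affine embedding of $G/H$ is denoted by $a_G(G/H)$.
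\end{definition}

\begin{theorem}[\cite{at}, \cite{ar}]\label{modality}
One has $a_G(G/H)=\max c(G/H_1)$, where the maximum is taken over all
toric extensions $H_1$ of $H$, and is $0$ if there are none.
\end{theorem}

We prove this together with Theorem~\ref{main}. For related results and
applications, see the survey~\cite{survey}.


\subsubsection*{Notation and conventions}

$B=TU$, where $T$ is a maximal torus and $U$ is the unipotent radical;
\\
a \emph{$G$-subvariety} is a non-empty closed irreducible $G$-stable
subset;
\\
$\Xi(X)$ is the group of weights of the $B$-eigenfunctions in $\kk(X)$,
for the action $(gf)(y)=f(g^{-1}y)$;
\\
$V_\mu$ is the simple $G$-module of highest weight $\mu$;
\\
$\langle w\rangle$ is the line spanned by a vector $w$;
\\
Gothic letters stand for Lie algebras, and $g\eta$ for the adjoint
action;
\\
$(\cdot\,,\cdot)$ is the trace form on $\g$ of a faithful
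representation of $G$. It is non-degenerate. We use it to regard weights
as elements of $\mathfrak t$; it is positive definite on the weight
lattice.

\medskip

Besides the structure theory and highest weight theory of reductive
groups, we use the following textbook facts, see~\cite{pv}.

\begin{itemize}
\item[(R)] (Rosenlicht) If a connected algebraic group $F$ acts on an
irreducible variety $X$, then $\trdeg\kk(X)^F$ is the codimension of a
generic orbit. Consequently, if $f_1,\dots,f_n$ generate $\kk(X)^F$,
then for generic $y$ the common kernel of their differentials at $y$ is
the tangent space to~$Fy$.

\item[(Q)] If $F$ is connected solvable and $X$ is affine, then every
$F$-eigenfunction in $\kk(X)$ is a quotient of two $F$-eigenfunctions in
$\kk[X]$. (Apply the Lie--Kolchin theorem to the ideal of denominators.)

\item[(C)] (Chevalley) Every closed subgroup $L\subseteq G$ is the
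stabilizer of a line in a finite-dimensional $G$-module.

\item[(A)] If $L\subseteq G$ is reductive, then $G/L$ is affine, and
every character of $L$ is the weight of an $L$-eigenvector in a
finite-dimensional $G$-module. (The restriction $\kk[G]\to\kk[L]$ splits
over~$L$.)
\end{itemize}

Finally, if $Y\ne X$ is a closed $G$-stable subset of an affine
embedding, then there is an equivariant morphism $\varphi$ from $X$ to a
finite-dimensional $G$-module $V$ such that
\begin{equation}\label{phi}
\varphi|_Y=0,\qquad u:=\varphi(x)\in V^H\setminus\{0\}.
\end{equation}
Indeed, take for $V^*$ any non-zero finite-dimensional submodule of the
ideal of~$Y$.


\section{Embeddings with families of orbits.}\label{families}

\begin{proposition}\label{lower}
For every toric extension $H_1$ of $H$ there exist an affine embedding
$G/H\hookrightarrow X$ and a $G$-subvariety $Y\subseteq X$ with
$d_G(Y)\ge c(G/H_1)$.
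\end{proposition}

\begin{proof}
Put $c=c(G/H_1)$. The group $H_1$ is reductive. By (A) and (Q), there
are $B$-eigenfunctions $p_0,\dots,p_c\in\kk[G/H_1]$ of the same weight
$\mu$ such that $p_1/p_0,\dots,p_c/p_0$ are algebraically independent.
By Frobenius reciprocity, $p_i(gH_1)=\langle gu_i,e\rangle$, where
$e\in V_\mu$ is a highest weight vector and $u_i\in V_\mu^*$ is fixed
by~$H_1$. Put
$$
u=(u_0,\dots,u_c)\in V=V_\mu^*\otimes\kk^{c+1}.
$$

Let $\varepsilon:H_1\to\kk^*$ be a character with kernel $H$. Take a
vector spanning a line with stabilizer $H_1$, as in (C), and tensor it
with an $H_1$-eigenvector of suitable weight, as in~(A). This gives a
vector $w$ in a $G$-module $V'$ such that $G_{\langle w\rangle}=H_1$ and
$H_1$ acts on $w$ by~$\varepsilon$. The vector $x=u\otimes w$ has the
same two properties. Hence $G_x=H$, and the affine embedding
$X=\overline{Gx}$ is a cone. Its projectivization is closed in the Segre
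variety $\PP(V)\times\PP(V')$, so it projects \emph{onto}
$Z=\overline{G\langle u\rangle}\subseteq\PP(V)$.

Let $e^*\in V_\mu^*$ be the lowest weight vector with
$\langle e^*,e\rangle=1$, and let $\delta:\kk^*\to T$ be strictly
dominant. For all $g\in G$,
$$
\lim_{t\to0}\,t^{\langle\mu,\delta\rangle}\delta(t)gu
=e^*\otimes\bigl(p_0(gH_1),\dots,p_c(gH_1)\bigr).
$$
The map $[p_0:\dots:p_c]$ to $\PP^c$ is dominant, so $Z$ contains
$G\langle e^*\rangle\times\PP^c$. The preimage of this set in
$X\setminus\{0\}$ has a $G$-invariant morphism onto~$\PP^c$. Take for
$Y$ the closure of an irreducible component that dominates~$\PP^c$.
\end{proof}


\section{Affinely closed spaces.}\label{closed}

\begin{proposition}[Luna~\cite{lu}]\label{luna}
If $H$ has no toric extension, then $G/H$ is affinely closed.
\end{proposition}

\begin{proof}
The hypothesis says that $W(H)^0$ is unipotent. Suppose that some affine
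embedding has non-empty boundary $Y=X\setminus Gx$. Then \eqref{phi}
gives a vector $u\in V^H\setminus\{0\}$ with $0\in\overline{Gu}$. These
conditions are insensitive to extensions of algebraically closed fields,
so by the Lefschetz principle we may take $\kk=\CC$.

Choose maximal compact subgroups $M\subseteq H$ and $K\subseteq G$ with
$M\subseteq K$, and a $K$-invariant Hermitian inner product
$\langle\cdot\,,\cdot\rangle$ on~$V$. As $M$ is Zariski dense in $H$, the
connected centralizer of $M$ in $K$ centralizes $H$. It is compact, so
its image in $W(H)^0$ is trivial. Thus $\kc^M\subseteq\h$. The
$M$-invariant linear function $\eta\mapsto\langle\eta u,u\rangle$ on
$\kc$ therefore vanishes on $\kc^M$, and averaging over $M$ shows that it
is zero.

An element $\eta\in i\kc$ acts by a Hermitian operator, whence
$$
\|(\exp\eta)u\|^2=\langle(\exp2\eta)u,u\rangle
\ge\langle(1+2\eta)u,u\rangle=\|u\|^2 .
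$$
Since $G=K\exp(i\kc)$, we get $\|gu\|\ge\|u\|$ for all $g\in G$. This
contradicts $0\in\overline{Gu}$, because the Zariski closure of an orbit
equals its classical closure.
\end{proof}


\section{Proof of Theorem~\ref{key}.}\label{proof.key}

Fix an affine embedding $G/H\hookrightarrow X$ with base point $x$, and
put $\m=\h^\perp\subseteq\g$. We begin with the generic trace.

\begin{lemma}\label{trace}
Let $V$ be a finite-dimensional $G$-module and $u\in V^H\setminus\{0\}$.
Let $r$ be the largest dimension of the cyclic subspace $\kk[\eta]u$ for
$\eta\in\m$, and let $\m^\circ\subseteq\m$ be the open set where it is
attained. There is an $H$-invariant linear form $\ell$ on $\m$ such that
\begin{enumerate}
\item[\textup{(a)}] $\ell(\eta)$ is the trace of $\eta$ on $\kk[\eta]u$
for all $\eta\in\m^\circ$;
\item[\textup{(b)}] $\ell(\eta)=0$ for all $\eta\in\m$ acting
nilpotently on $V$.
\end{enumerate}
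\end{lemma}

\begin{proof}
Regard the generic element $\eta$ of $\m$ as an operator on
$V\otimes\kk(\m)$, and let
$$
q(t,\eta)=t^r-\ell(\eta)t^{r-1}+\cdots\in\kk(\m)[t]
$$
be its minimal polynomial on the vector $u$. It is a monic divisor of
$\det(t-\eta)$. By Gauss's lemma, $q$ lies in $\kk[\m][t]$ and divides
$\det(t-\eta)$ there. The determinant is homogeneous in $(t,\eta)$, hence
so is $q$, and $\ell$ is linear.

For $\eta\in\m^\circ$, the polynomial $q(t,\eta)$ is the characteristic
polynomial of $\eta$ on $\kk[\eta]u$. This gives (a), which implies that
$\ell$ is $H$-invariant. For nilpotent $\eta$, the polynomial $q(t,\eta)$
divides a power of~$t$. This gives~(b).
\end{proof}

We shall evaluate $\ell$ on logarithmic gradients. For a
$B$-eigenfunction $f\in\kk(X)$ of weight $\chi$, define a rational map
$\xi_f$ from $X$ to $\g$ by
$$
(\xi_f(y),\eta)=\frac{(\eta f)(y)}{f(y)},\qquad\eta\in\g .
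$$
This map is $B$-equivariant. The right-hand side equals $(\chi,\eta)$ for
$\eta\in\bb$ and vanishes for $\eta\in\g_y$. Since $\bb^\perp=\uu$, we
have
\begin{equation}\label{grad}
\xi_f(gx)\in(\chi+\uu)\cap g\m
\end{equation}
whenever $f$ is defined and non-zero at $gx$.

By (Q), we can choose $B$-eigenfunctions $f_1,\dots,f_n\in\kk[X]$ which
generate the field $\kk(X)^U$ and whose weights $\chi_1,\dots,\chi_n$
generate $\Xi(X)$. Write $\xi_i=\xi_{f_i}$.

\begin{lemma}[{cf.~\cite[\S3]{flats}}]\label{dense}
For any non-empty open set $\m^\circ\subseteq\m$ there is $g\in G$ such
that no $f_i$ vanishes at $gx$ and the span of
$\xi_1(gx),\dots,\xi_n(gx)$ meets $g\m^\circ$.
\end{lemma}

\begin{proof}
Put $\chi_0=\chi_1+\dots+\chi_n$. Let $P=LP_u\supseteq B$ be the
parabolic subgroup such that the roots of its Levi factor $L$ are those
orthogonal to~$\chi_0$. As the $\chi_i$ are dominant, these roots are
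orthogonal to every $\chi_i$, hence to $\Xi(X)$. So for each simple
submodule $V_\mu\subseteq\kk[X]$, the simple $L$-module $V_\mu^{P_u}$ is
just the highest weight line. Thus $\kk[X]^{P_u}=\kk[X]^U$, and by (Q)
the $f_i$ generate $\kk(X)^{P_u}$. By (R), for all $g$ in a non-empty
open set $\Omega\subseteq G$, the vectors $\xi_i(gx)$ are defined and
span
$$
(g\h+\p_u)^\perp=g\m\cap\p .
$$
It is therefore enough to show that $\m^\circ$ meets the image of
$$
\pi:\Omega\times\p\to\g,\qquad\pi(g,\eta)=g^{-1}\eta .
$$

Take $g_0\in\Omega$ and $\eta_0=\sum\xi_i(g_0x)\in\chi_0+\uu$. The
eigenvalues of $\operatorname{ad}\eta_0$ on $\g/\p$ are the non-zero
numbers $-(\chi_0,\alpha)$, where $\alpha$ is a root of $\p_u$. Hence
$[\g,\eta_0]+\p=\g$, that is, $\pi$ is smooth at $(g_0,\eta_0)$. So the
image of $\pi$ contains a Zariski neighbourhood in $\g$ of the point
$g_0^{-1}\eta_0\in\m$. Such a neighbourhood meets~$\m^\circ$.
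\end{proof}

The next lemma is standard, cf.~\cite{lv}, \cite{vin}, \cite{val}; the
same reduction to a valuation is made in~\cite{at}.

\begin{lemma}\label{valuation}
Let $Y\ne X$ be a $G$-subvariety. Then $c(Y)\le c(X)$. If equality
holds, then there is a valuation $v$ of $\kk(X)/\kk$ such that
\begin{enumerate}
\item[\textup{(a)}] $v$ is positive on the ideal of $Y$ in $\kk[X]$;
\item[\textup{(b)}] $v(\eta f)\ge v(f)$ for all $\eta\in\g$ and
$f\in\kk(X)$;
\item[\textup{(c)}] $v$ is zero on $\kk(X)^B\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the normalized blow-up of $X$ along $Y$, choose a prime divisor $D$
mapping onto $Y$, and let $v$ be the order of vanishing along~$D$. The
local ring of $D$ dominates $\OO_{X,Y}$, which gives~(a). Since $G$ is
connected, $D$ is $G$-stable. So the vector fields from $\g$ are tangent
to $D$, which gives~(b).

By complete reducibility, $B$-eigenfunctions lift from $\kk[Y]$ to
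$\kk[X]$. By (Q), a transcendence basis of $\kk(Y)^B$ then lifts to
elements $s_1,\dots,s_{c(Y)}$ of $\kk(X)^B\cap\OO_{X,Y}$. Every non-zero
polynomial in the $s_j$ is a unit of $\OO_{X,Y}$. Hence the $s_j$ are
algebraically independent, so that $c(Y)\le c(X)$, and $v$ is trivial on
the field they generate. If $c(Y)=c(X)$, then $\kk(X)^B$ is algebraic
over that field, and (c) follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{key}]
Take $\varphi:X\to V$ and $u$ from~\eqref{phi}, then $r$, $\m^\circ$ and
$\ell$ from Lemma~\ref{trace}, and $v$ from Lemma~\ref{valuation}.

\smallskip

\emph{Step 1: $\ell\ne0$.}
Let $g$ be given by Lemma~\ref{dense}. Choose $(a_1,\dots,a_n)\in\kk^n$
so that $\xi=\sum a_i\xi_i$ and $\chi=\sum a_i\chi_i$ satisfy
\begin{enumerate}
\item[(i)] $g^{-1}\xi(gx)\in\m^\circ$;
\item[(ii)] $(\sigma,\chi)\ne0$ for each non-zero weight $\sigma$ of
$\bigwedge^rV$ that lies in $\Xi(X)$.
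\end{enumerate}
This is possible because each condition defines a non-empty open subset
of $\kk^n$; for (ii), recall that the $\chi_i$ generate $\Xi(X)$.

On the open set $f_1\cdots f_n\ne0$, the map $\xi$ takes values in
$\chi+\uu$. On this set consider the $B$-equivariant map
$$
\omega(y)=\varphi(y)\wedge\xi(y)\varphi(y)\wedge\dots\wedge
\xi(y)^{r-1}\varphi(y)\in{\textstyle\bigwedge^r}V .
$$
By (i), $\omega(gx)\ne0$, and Lemma~\ref{trace}(a) gives
\begin{equation}\label{eigen}
\xi(gx)\,\omega(gx)=\ell\bigl(g^{-1}\xi(gx)\bigr)\,\omega(gx).
\end{equation}

The values of $\omega$ span a non-zero $B$-module. By the Lie--Kolchin
theorem it has a one-dimensional quotient, of some weight $\sigma$.
Composing $\omega$ with the quotient map, we obtain a non-zero function
$\psi\in\kk(X)$ with $\psi(by)=\sigma(b)\psi(y)$ for $b\in B$. In
particular, $\sigma\in\Xi(X)$.

By Lemma~\ref{valuation}(a),(b), the valuation $v$ is positive on the
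coordinates of $\varphi$ and non-negative on those of $\xi$. Hence
$v(\psi)>0$. By Lemma~\ref{valuation}(c), $\psi$ is not $B$-invariant,
so $\sigma\ne0$.

By~\eqref{grad}, condition (i) is open in $g$. We may thus move $g$,
keeping (i) and~\eqref{eigen}, so that $\psi(gx)\ne0$. Projecting
\eqref{eigen} to the one-dimensional quotient and using (ii), we get
$$
\ell\bigl(g^{-1}\xi(gx)\bigr)=(\sigma,\chi)\ne0 .
$$

\emph{Step 2: the torus.}
Since $H$ is reductive, $\ell$ extends to an $H$-invariant linear form
$(z,\cdot)$ on~$\g$. Then $z$ lies in the Lie algebra $\g^H$ of the
centralizer of $H$, and $z\notin\h$ by Step~1. So $z$ defines a non-zero
element $\zeta$ of the Lie algebra of $W(H)$.

The group $W(H)$ acts on functions on $G/H$ by right translations. For a
non-zero $f\in\kk(G/H)^B$ and generic $g\in G$,
$$
\frac{(\zeta f)(gx)}{f(gx)}=-\bigl(\xi_f(gx),gz\bigr)
=-\ell\bigl(g^{-1}\xi_f(gx)\bigr)=0 .
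$$
The last equality follows from Lemma~\ref{trace}(b), as
$\xi_f(gx)\in\uu$ by~\eqref{grad}.

Let $E_\mu\cong(V_\mu^*)^H$ be the space of $B$-eigenvectors of weight
$\mu$ in $\kk[G/H]$. If $E_\mu\ne0$, it contains an eigenvector $q$ of
$\zeta$. We have just seen that $\zeta(p/q)=0$ for all $p\in E_\mu$, so
$\zeta$ acts on $E_\mu$ by a scalar. Therefore the closed subgroup
$C\subseteq W(H)$ of elements acting by a scalar on every $E_\mu$ has
positive dimension. (These are the central automorphisms
of~\cite{aut}.) The group $C$ acts faithfully on $\kk[G/H]$, and by a
character on each $G$-isotypic component, so it is diagonalizable.
Hence it contains a one-dimensional torus~$S$.

By (Q), $S$ fixes every element of $\kk(G/H)^B$. The toric extension
$H_1$ corresponding to $S$ thus satisfies $\kk(G/H_1)^B=\kk(G/H)^B$.
\end{proof}

\begin{example}
Let $G=SL(n+1)$ and $H=SL(n)$, and let $u$ be the first basis vector of
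$\kk^{n+1}$. Then $\m$ consists of the block matrices
$$
\eta=\begin{pmatrix}na&p\\ q&-aI_n\end{pmatrix}.
$$
For $q\ne0$ the space $\kk[\eta]u$ is spanned by $u$ and $(0,q)$, so
$\ell(\eta)=(n-1)a$. For $n\ge2$ this form is non-zero, and the extension
$GL(n)$ preserves the complexity, which is $0$. For $n=1$ the form
vanishes, and the extension by a maximal torus lowers the complexity from
$1$ to~$0$.
\end{example}

\begin{remark}
If $\m$ is spanned by nilpotent elements, then $\ell=0$ for every~$u$.
By Step~1, $c(Y)<c(X)$ for every $G$-subvariety $Y\ne X$. This applies to
$H=\{e\}$ in a semisimple group. For $G=SL(2)$ it recovers the finiteness
of the number of orbits in affine $SL(2)$-embeddings~\cite{po}.
\end{remark}


\section{Proofs of Theorems~\ref{main} and~\ref{modality}.}
\label{proof.main}

\begin{lemma}\label{upper}
Let $G/H\hookrightarrow X$ be an affine embedding and let $Y\ne X$ be a
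$G$-subvariety. Then $d_G(Y)\le c(Y)\le c(G/H_1)$ for some toric
extension $H_1$ of~$H$.
\end{lemma}

\begin{proof}
The first inequality holds because $\kk(Y)^G\subseteq\kk(Y)^B$. If
$c(Y)=c(X)$, the second one follows from Theorem~\ref{key}. Otherwise
$c(Y)\le c(G/H)-1$ by Lemma~\ref{valuation}. Since $X\ne G/H$,
Proposition~\ref{luna} provides a toric extension $H_1$. The map
$G/H\to G/H_1$ lowers the dimension by one and does not raise the
dimension of $B$-orbits. So $c(G/H_1)\ge c(G/H)-1$ by~(R).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{modality}]
Proposition~\ref{lower} gives the lower bound for $a_G(G/H)$. As
$d_G(X)=0$ for any embedding $X$, Lemma~\ref{upper} gives the upper
bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
By (R), a $G$-subvariety $Y$ has a dense orbit if and only if
$d_G(Y)=0$. By Noetherian induction, a $G$-variety has finitely many
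orbits if and only if all its $G$-subvarieties have dense orbits. Thus
{\AF} means that $a_G(G/H)=0$. By Theorem~\ref{modality}, this holds
exactly when every toric extension of $H$ is spherical. The case of
finite $W(H)$ is included, since then there are no toric extensions.
\end{proof}


\end{document}
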